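# Stable plethysm coefficients by completing the m-th power

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Manivel and of Bowman and Paget gives the multiplicity of $(mn-|\lambda|,\lambda)$ in $\mathrm{Sym}^n(\mathrm{Sym}^m)$ for $m,n\ge|\lambda|$. We prove it with one change of variable: the substitution that removes the second coefficient of a polynomial. This gives an explicit isomorphism between two spaces of highest weight vectors, whose dimensions are the two sides of the formula.

## 1. Introduction

Let $\lambda$ and $\mu$ be partitions of $r$, and suppose that $\mu$ has $c_j$ parts equal to $j$. Put $H_\mu=\prod_j \mathfrak S_j\wr\mathfrak S_{c_j}\le\mathfrak S_r$. Let $p_\mu(\lambda)$ be the multiplicity of the Specht module $S^\lambda$ in $\operatorname{Ind}_{H_\mu}^{\mathfrak S_r}\mathbb C$.

Write $\lambda[N]=(N-r,\lambda_1,\lambda_2,\dots)$. For $m,n\ge1$ put
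$$a_\lambda(m,n)=p_{(m^n)}(\lambda[mn]),$$
which we take to be $0$ if $\lambda[mn]$ is not a partition. This is the plethysm coefficient denoted $p((n),(m),\lambda_{[mn]})$ in [BP].

**Theorem 1** ([BP, Theorems A and B]). *If $\lambda\vdash r$ and $m,n\ge r$, then*
$$a_\lambda(m,n)=\sum_{\substack{\mu\vdash r\\ \text{all parts}\ \ge 2}}p_\mu(\lambda).\tag{1}$$
*In particular, $a_\lambda(m,n)=a_\lambda(p,q)$ for all $m,n,p,q\ge r$. So Foulkes' conjecture and its strengthened form hold, with equality, in this range.*

### Earlier proofs

Stability in $m$ and in $n$ separately is due to Carré and Thibon [CT] and Brion [Br]. The stable formula has been proved in the following ways.

- Manivel [Ma, Theorem 4.1.1] proved it geometrically, using jets.
- Bowman and Paget [BP] use the partition algebra, its duality with the symmetric group, its semisimplicity criterion, and the structure of a diagram module. Bowman, Paget and Wildon [BPW] extend this method to an arbitrary outer partition.
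- Sarkar [Sa] gave the simplest earlier proof that I know. He expands $h_n[h_m]$ using vector partitions and applies the Jacobi–Trudi identity, obtaining a signed sum whose terms stabilise. To identify the limit he uses inclusion–exclusion, a Vandermonde identity for shift operators, and Jacobi–Trudi again.
- By a second symmetric function argument, using skewing operators, Sarkar [Sa] also proves (1) in the larger range $m\ge\lambda_1$, $n\ge\lfloor(r+\lambda_1)/2\rfloor$.

### What is new

The main contribution is the proof in Section 3. Each side of (1) is the dimension of a space of polynomials, and we show that restriction of functions is an isomorphism between the two spaces. The inverse is a one-line formula, and the hypothesis $n\ge r$ serves only to clear its denominator.

The proof uses no symmetric function identity, signed sum, branching rule or induction. Its only inputs are the two textbook facts in Section 2, which translate the statement into the language of polynomials. It also constructs the highest weight vectors that it counts. It proves the following statement, which has no hypothesis on $m$.

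**Theorem 2.** *For $\lambda\vdash r$ and all $m,n\ge1$,*
$$a_\lambda(m,n)\le\sum_{\substack{\mu\vdash r\\ \text{all parts in}\ [2,m]}}p_\mu(\lambda),\tag{2}$$
*with equality if $n\ge r$.*

When $m\ge r$ the upper bound on the parts is vacuous, so Theorem 2 contains Theorem 1.

Section 4 is not needed for these theorems. There the same formula gives short proofs of Sarkar's larger range and of [BPW, Theorem A]. It also shows that Sarkar's range is exactly the stable range whenever all parts of $\lambda$ are even, which I have not seen stated before.

The substitution itself is classical. For binary forms, its use in constructing seminvariants goes back to Cayley (see [El]). Geometrically it is an elementary case of the local structure theorem of Brion, Luna and Vust [BLV]. The slice it produces is a normal space to the Veronese variety, so it is close in spirit to [Br] and [Ma]. No result of these works is used.

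## 2. Two textbook facts

Let $V=\mathbb C^k$ with $k\ge1$. For a partition $\lambda$ with at most $k$ parts, let $V_\lambda$ be the corresponding irreducible polynomial representation of $GL_k$. For upper triangular $b\in GL_k$ put $b^\lambda=\prod_i b_{ii}^{\lambda_i}$. A *highest weight vector of weight $\lambda$* is a vector $v$, possibly zero, with $bv=b^\lambda v$ for all such $b$.

**Fact 1** ([Fu, §8.2]). In a polynomial representation, the highest weight vectors of weight $\lambda$ form a space whose dimension is the multiplicity of $V_\lambda$. For a weight that is not a partition, this space is zero.

**Fact 2.** The number $p_\mu(\lambda)$ is the multiplicity of $V_\lambda$ in
$$M_\mu=\bigotimes_j\mathrm{Sym}^{c_j}(\mathrm{Sym}^jV).$$

This is the usual equivalence between the two definitions of plethysm. Indeed, $M_\mu$ is the space of $H_\mu$-invariants in $V^{\otimes r}=\bigoplus_\lambda V_\lambda\otimes S^\lambda$ (see [FH, Lecture 6]), and $\dim (S^\lambda)^{H_\mu}=p_\mu(\lambda)$ by Frobenius reciprocity.

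We regard $\mathrm{Sym}^c(\mathrm{Sym}^jV)$ as the space of homogeneous polynomials $P(f)$ of degree $c$ in the coefficients of a form $f$ of degree $j$ on $V$. The action is $(gP)(f)=P(f\circ g)$.

## 3. Proof of Theorem 2

Choose $k\ge1$ so that $\lambda$ has at most $k$ parts. Write a form of degree $m$ in the variables $t$ and $x=(x_1,\dots,x_k)$ as
$$F(t,x)=f_0t^m+f_1(x)t^{m-1}+\dots+f_m(x),$$
where $f_j$ is a form of degree $j$. Call $F$ *depressed* if $f_0=1$ and $f_1=0$.

**The two sides.** Let $X$ be the space of polynomials $P$ in the coefficients of $F$ such that

- **(a)** $P(cF)=c^nP(F)$ for all $c\in\mathbb C^*$;
- **(b)** $P\big(F(t+L(x),x)\big)=P(F)$ for all linear forms $L$;
- **(c)** $P\big(F(t,bx)\big)=b^\lambda P(F)$ for all upper triangular $b\in GL_k$.

The upper triangular subgroup of $GL_{k+1}$ is generated by the substitutions in (b) and (c) together with the scalars. By (a), a scalar $z$ acts on $P$ as $z^{mn}$. So $X$ is the space of highest weight vectors of weight $\lambda[mn]$ in $\mathrm{Sym}^n(\mathrm{Sym}^m\mathbb C^{k+1})$. By Facts 1 and 2, $\dim X$ is the left side of (2).

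Let $Y$ be the space of polynomial functions on depressed forms that satisfy (c). The polynomials in the coefficients of $f_2,\dots,f_m$ form the representation $\bigoplus_\mu M_\mu$, where $\mu$ runs over the partitions with all parts in $[2,m]$. Only the summands with $|\mu|=r$ can contain $V_\lambda$. By Facts 1 and 2, $\dim Y$ is the right side of (2).

**The isomorphism.** We show that restriction to depressed forms, $X\to Y$, is always injective, and is surjective if $n\ge r$.

Suppose $f_0\ne0$. Since
$$cF(t+L,x)=cf_0\,t^m+c(f_1+mf_0L)\,t^{m-1}+\cdots,$$
exactly one of the forms $cF(t+L,x)$ is depressed, namely
$$F^\circ=\frac1{f_0}\,F\Big(t-\frac{f_1(x)}{mf_0},\,x\Big).$$
If $P\in X$ restricts to $Q\in Y$, then (a) and (b) give
$$\boxed{\,P(F)=f_0^{\,n}\,Q(F^\circ).\,}\tag{3}$$
The forms with $f_0\neq0$ are dense, so restriction is injective.

Conversely, given $Q\in Y$, define $P$ by (3) on the forms with $f_0\ne0$. Then $P$ restricts to $Q$. It satisfies (a) and (b), because those operations do not change $F^\circ$, and they multiply $f_0$ by $c$ and by $1$ respectively. It satisfies (c), because $x\mapsto bx$ fixes $f_0$ and commutes with $F\mapsto F^\circ$.

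It remains to see that $P$ is a polynomial when $n\ge r$. By the formula for $F^\circ$, the function $Q(F^\circ)$ is a polynomial $\widetilde Q$ in the coefficients of the forms $u_j=f_j/f_0$, for $1\le j\le m$. Taking $b=zI$ in (c) gives
$$\widetilde Q(zu_1,z^2u_2,\dots,z^mu_m)=z^r\,\widetilde Q(u_1,\dots,u_m).\tag{4}$$
Each variable contributes at least one power of $z$, so $\deg\widetilde Q\le r\le n$. Hence $f_0^{\,n}$ clears all denominators in (3), and $P\in X$. This proves Theorem 2, and with it Theorem 1. $\qquad\blacksquare$

**Example.** Take $\lambda=(2)$, $k=1$ and $F=At^2+Btx+Cx^2$. Then $F^\circ=t^2+\big(\frac CA-\frac{B^2}{4A^2}\big)x^2$, and $Y$ is spanned by the coefficient of $x^2$. Formula (3) gives $A^{n-2}(AC-B^2/4)$, which is a polynomial exactly when $n\ge2$.

## 4. Further consequences of the formula

In this section we also use Pieri's rule [FH, Lecture 6]. It says that $\mathrm{Sym}^dV\otimes V_\kappa$ is the sum of the $V_\lambda$ for which $\lambda$ arises from $\kappa$ by adding $d$ boxes in distinct columns. In particular:

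**(P)** If $M$ is a polynomial representation and $V_\lambda$ occurs in $\mathrm{Sym}^dV\otimes M$, then $d\le\lambda_1$.

### 4.1 The stable range

**Proposition 3.** *Let $\lambda\vdash r$ be non-empty.*

1. *Equality holds in (2) for all $m\ge1$ and $n\ge\lfloor(r+\lambda_1)/2\rfloor$.*
2. *(Sarkar.) Formula (1) holds if $m\ge\lambda_1$ and $n\ge\lfloor(r+\lambda_1)/2\rfloor$.*
3. *If all parts of $\lambda$ are even, then (1) fails for every other pair $(m,n)$.*

*Proof.* By (3), an element $Q\in Y$ lies in the image of $X$ if and only if $\deg\widetilde Q\le n$.

*Part 1.* Suppose a monomial of $\widetilde Q$ has $d$ factors from $u_1$ and $e$ factors from $u_2,\dots,u_m$. By (4), $d+2e\le r$. The part of $\widetilde Q$ of degree $d$ in $u_1$ is a non-zero highest weight vector of weight $\lambda$. It lies in $\mathrm{Sym}^dV\otimes M$, where $M$ is the ring of polynomials in the coefficients of $u_2,\dots,u_m$. So $d\le\lambda_1$ by (P). Adding the two inequalities gives $d+e\le(r+\lambda_1)/2$.

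*Part 2.* The module $M_\mu$ is a direct summand of $\bigotimes_i\mathrm{Sym}^{\mu_i}V$. By (P), $p_\mu(\lambda)=0$ if $\mu_1>\lambda_1$. So the right sides of (1) and (2) agree when $m\ge\lambda_1$, and Part 1 applies.

*Part 3.* First let $m\ge2$. For a depressed form, let $\Delta_i$ be the leading principal $i\times i$ minor of the symmetric matrix of $f_2$. It is a highest weight vector of weight $(2^i)$. Hence, with $\lambda_{k+1}=0$,
$$Q_\lambda=\prod_{i=1}^k\Delta_i^{(\lambda_i-\lambda_{i+1})/2}\in Y.$$
The coefficient of $t^{m-2}$ in $F^\circ$ is $u_2-\frac{m-1}{2m}u_1^2$. At $u_1=zx_1$ and $u_2=z(x_1^2+\dots+x_k^2)$ we therefore have
$$\widetilde\Delta_i=z^i-\tfrac{m-1}{2m}z^{i+1}.$$
It follows that
$$\deg\widetilde Q_\lambda\ge\sum_i (i+1)\frac{\lambda_i-\lambda_{i+1}}2=\frac{r+\lambda_1}2.$$
So if $m\ge2$ and $n<(r+\lambda_1)/2$, then (2) is strict and (1) fails.

Now let $m<\lambda_1$; this includes the case $m=1$. The partition $\mu=(\lambda_1,2^{(r-\lambda_1)/2})$ appears in (1) but not in (2), so it suffices to show that $p_\mu(\lambda)>0$. For any $\kappa$ with even parts and at most $k$ rows, the vector $Q_\kappa$ shows that $V_\kappa$ occurs in $\mathrm{Sym}^{|\kappa|/2}(\mathrm{Sym}^2V)$. If $\lambda_1=2$, take $\kappa=\lambda$. If $\lambda_1>2$, take $\kappa=(\lambda_2,\lambda_3,\dots)$. Then $M_\mu$ contains $\mathrm{Sym}^{\lambda_1}V\otimes V_\kappa$, which contains $V_\lambda$ by Pieri's rule. $\qquad\blacksquare$

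### 4.2 An arbitrary outer partition

Let $\mathbb S_\nu$ denote the Schur functor. We use Cauchy's formula [FH, Lecture 6]:
$$\mathrm{Sym}(U^*\otimes\mathbb C^s)=\bigoplus_\nu\mathbb S_\nu(U^*)\otimes\mathbb S_\nu(\mathbb C^s).$$
Let $\nu$ have at most $s$ parts. Cauchy's formula and Fact 1 identify $\mathbb S_\nu(U^*)$ with the space of polynomials $P$ in a row $E=(E_1,\dots,E_s)\in U^s$ such that $P(Eh)=h^\nu P(E)$ for all upper triangular $h\in GL_s$.

**Proposition 4.** *Let $\lambda\vdash r$ have at most $k$ parts, and let $\beta$ be a non-empty partition such that $\beta[n]$ is a partition. The multiplicity of $\lambda[mn]$ in $\mathbb S_{\beta[n]}(\mathrm{Sym}^m\mathbb C^{k+1})$ is at most the multiplicity of $V_\lambda$ in*
$$\mathrm{Sym}\Big(\bigoplus_{j=2}^m\mathrm{Sym}^jV\Big)\otimes\mathbb S_\beta\Big(\bigoplus_{j=1}^m\mathrm{Sym}^jV\Big),\tag{5}$$
*with equality if $n\ge r+\beta_1$.*

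*Proof.* Let $\beta$ have $s$ parts. Along with $F$, take a row $E=(E_1,\dots,E_s)$ of forms of degree $m$, and let $e_i$ be the coefficient of $t^m$ in $E_i$. The first multiplicity is the dimension of the space of polynomials $P(F,E)$ that satisfy (a)–(c), with the operations applied to all $s+1$ forms at once, and also:

- **(d)** $P$ is unchanged when a multiple of $F$ is added to any $E_i$;
- **(e)** $P(F,Eh)=h^\beta P(F,E)$ for all upper triangular $h\in GL_s$.

Let $D$ be the set of pairs $(F,E)$ with $F$ depressed and $e_1=\dots=e_s=0$. The second multiplicity is the dimension of the space of polynomials $Q$ on $D$ that satisfy (c) and (e).

The operations in (a), (b) and (d) generate a group. If $f_0\ne0$, the orbit of $(F,E)$ under this group meets $D$ in exactly one point $(F,E)^\circ$. To obtain it, subtract $(e_i/f_0)F$ from $E_i$, divide all the forms by $f_0$, and replace $t$ by $t-f_1/(mf_0)$. The operations in (c) and (e) preserve $D$ and permute these orbits, so they commute with $(F,E)\mapsto(F,E)^\circ$.

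As in Section 3, restriction to $D$ is therefore injective, and $Q$ lies in its image if $f_0^{\,n}Q\big((F,E)^\circ\big)$ is a polynomial.

Now $Q\big((F,E)^\circ\big)$ is a polynomial in the ratios to $f_0$ of all the other coefficients of $F$ and $E$. By (c) with $b=zI$, each of its monomials has at most $r$ factors other than the $e_i/f_0$. The $e_i/f_0$ span the natural representation of $GL_s$. So by (e), and (P) applied to $GL_s$, each monomial has at most $\beta_1$ factors $e_i/f_0$. The degree is thus at most $r+\beta_1$, and $f_0^{\,n}$ clears all denominators when $n\ge r+\beta_1$. $\qquad\blacksquare$

Only the summands with $j\le r-|\beta|+1$ contribute to (5) in degree $r$. So the multiplicity is constant for $m\ge r-|\beta|+1$ and $n\ge r+\beta_1$, which is the range of [BPW, Theorem A]. The sum displayed there is obtained by expanding (5) with the standard formula
$$\mathbb S_\beta\Big(\bigoplus_j U_j\Big)=\bigoplus_{\beta^1,\beta^2,\dots} c^\beta_{\beta^1,\beta^2,\dots}\bigotimes_j\mathbb S_{\beta^j}(U_j),$$
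where the $c^\beta_{\beta^1,\beta^2,\dots}$ are generalised Littlewood–Richardson coefficients, and then passing to symmetric groups by Schur–Weyl duality.
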